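\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\Cat}{\mathsf{C}}

\newcommand{\drawT}[2]{%
\pgfmathtruncatemacro{\Emax}{4*#1-1}%
\pgfmathtruncatemacro{\Dmax}{2*#1+#2-1}%
\foreach \ee in {0,...,\Emax}{\foreach \dd in {0,...,\Dmax}{%
\pgfmathtruncatemacro{\keep}{(mod(\ee+\dd+#2,2)==1)*((\dd-\ee)<#2)*max(\dd>0,mod(\ee,4)==1,mod(\ee,4)==2)}%
\pgfmathtruncatemacro{\tone}{30*mod(\ee,2)}%
\ifnum\keep=1 \filldraw[fill=black!\tone] ({(\ee-\dd)/2},{(\ee+\dd)/2}) rectangle ++(1,1);\fi}}}

\begin{document}

\title{Weighted Aztec triangles and symplectic characters}
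\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco's product formula counts the domino tilings of the Aztec triangle of order $n$. We show that it is one value of an identity with many free parameters. When the dominoes carry isoradial weights compatible with the boundary, the tiling generating function is an explicit product times a single symplectic character, of triple staircase shape, in about $3n/2$ variables. A principal specialization gives a $q$-analogue of the formula. The identity holds for the first four families of the generalized Aztec triangles of Corteel, Huang and Krattenthaler, and for none of the others. For all the families we express the generating function as a small explicit determinant. This gives a short proof, without computer calculations, of the Corteel--Huang--Krattenthaler product formula.
\end{abstract}

\maketitle

\section{Introduction}

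Fix integers $n\geq1$ and $g\geq0$. Label the unit squares of the square lattice by the integer pairs $(e,d)$ with $e+d\not\equiv g\pmod 2$, so that the squares above and to the right of $(e,d)$ are $(e+1,d+1)$ and $(e+1,d-1)$, respectively. Let $\T_{n,g}$ be the region formed by the squares with
\[
0\leq e\leq 4n-1,\qquad 0\leq d\leq 2n+g-1,\qquad d-e<g,
\]
leaving out those with $d=0$ and $e\equiv0,3\pmod4$ (see Figure \ref{fa}). The region $\T_{n,0}$ is the Aztec triangle of order $n$. Up to forced dominoes, $\T_{n,g}$ is the generalized Aztec triangle of \cite{CHK} with parameter $2n+g$ and final partition $(n,n-1,\dotsc,1,0,\dotsc,0)$.

\begin{figure}[t]
\centerline{\hfill
\begin{tikzpicture}[scale=0.36]\drawT{4}{0}\end{tikzpicture}\hfill
\begin{tikzpicture}[scale=0.36]\drawT{3}{3}\end{tikzpicture}\hfill}
\caption{The regions $\T_{4,0}$ (left) and $\T_{3,3}$ (right). Squares with odd $e$ are shaded.}
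\label{fa}
\end{figure}

In his work on the twenty-vertex model, Di Francesco \cite{DF} conjectured that\footnote{ $\M(R)$ stands for the number of domino tilings of $R$.}
\begin{equation}
\M(\T_{n,0})=2^{n(n-1)/2}\prod_{i=0}^{n-1}\frac{(4i+2)!}{(n+2i+1)!}.
\label{eDF}
\end{equation}
Koutschan proved this by computer algebra (see \cite{KKS}). Corteel, Huang and Krattenthaler \cite[Theorem 1.2]{CHK} extended it to all $g$, also with computer assistance. Their result can be written as
\begin{equation}
\M(\T_{n,g})=2^{n(n-1)/2}\prod_{i=0}^{n-1}\frac{i!\,(g+2i+1)!\,(g+4i+2)!}{(2i+1)!\,(g+i)!\,(g+n+2i+1)!}.
\label{eCHK}
\end{equation}
Byun and Ciucu \cite{BC} then found a combinatorial proof of \eqref{eDF}, which passes through cruciform regions. In the weighted direction, Chen, Chern and Yoshida \cite{CCY} gave product formulas for several regions of this kind with particular numerical weights that depend only on the type of a domino, and Lai and Nguyen \cite{LN} $q$-counted the tilings of the cruciform regions. We know of no earlier $q$-analogue or multivariate version of \eqref{eDF}. The purpose of this paper is to give both.

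Choose angles $u_0,\dotsc,u_{4n}$ and $v_1,\dotsc,v_{2n+g-1}$, and set $V(t)=\cos t+\sin t$. Give the domino made of the squares $(e,d)$ and $(e',d')$ the weight
\[
\begin{cases}V(t)&\text{if it is vertical,}\\ V(-t)&\text{if it is horizontal,}\end{cases}
\qquad\text{where }t=u_{\max(e,e')}+v_{\max(d,d')}.
\]
In other words, each diagonal line through domino centers carries an angle, and a domino sees the two lines that cross at its center. Up to a factor $\sqrt2$, these are Kenyon's isoradial weights \cite{Ken}. We impose three conditions along the boundary:

\medskip
(R1) $u_{e+1}=-u_{e-1}$ and $u_{e+2}=-u_e$ for every square $(e,0)$ of $\T_{n,g}$;

(R2) $v_{g+1+e}=u_e$ for $0\leq e\leq 2n-2$;

(R3) $v_{2i-1}=v_{2i}$ for $2\leq 2i\leq g+1$.

\medskip
\noindent
The first two describe how the lines reflect in the zigzag side and in the vertical side. The third is empty for $g=0$. Let $\M_w(\T_{n,g})$ be the sum, over all tilings, of the product of the weights of the dominoes. The weights are positive when the angles are small, and $\M_w=\M$ when all angles are $0$.

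Write $g=2\rho+\iota$ and $n+g=2m+\kappa$ with $\iota,\kappa\in\{0,1\}$. We single out the following angles, which are independent of one another:
\begin{itemize}
\item $s=(s_0,\dotsc,s_{n-1})$, where $s_i=u_{4i+1}$;
\item $\tau=(\tau_1,\dotsc,\tau_m)$, the list $v_2,v_4,\dotsc,v_{g+\iota}$ followed by those of $u_{2\iota},u_{2\iota+4},u_{2\iota+8},\dotsc$ whose index is at most $2n-4$;
\item $\omega=u_{2n-2}$, in the case $\kappa=1$.
\end{itemize}
With $f$ running over even integers, set
\begin{equation}
\Pi=\prod_{\substack{e\equiv1\ (\mathrm{mod}\ 4)\\ 0<e<f<2n-2\kappa}}\cos(u_e-u_f)
\prod_{\substack{e\equiv3\ (\mathrm{mod}\ 4)\\ 2n+2\kappa\leq f<e<4n}}\cos(u_e-u_f).
\label{ePi}
\end{equation}
Finally, let $J_r$ consist of the $r$ smallest positive integers not divisible by $4$, and define
\begin{equation}
\chi_r(x_1,\dotsc,x_r)=\frac{\det(\sin jx_i)_{1\leq i\leq r,\ j\in J_r}}{\det(\sin jx_i)_{1\leq i,j\leq r}}.
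\label{echi}
\end{equation}
By Weyl's formula, this is the irreducible character of $Sp(2r)$ whose highest weight is the triple staircase $(\lfloor (r-1)/3\rfloor,\dotsc,1,1,1,0,0,0)$, evaluated at the eigenvalues $\exp(\pm\sqrt{-1}\,x_i)$.

\begin{theo}
\label{tmain}
Assume {\rm(R1)--(R3)}. If $0\leq g\leq3$, then
\begin{multline}
\M_w(\T_{n,g})=2^{\lfloor g/3\rfloor}\,\Pi\prod_{1\leq i<j\leq m}\cos(\tau_i+\tau_j)\cos(\tau_i-\tau_j)\\
\times
\begin{cases}
2^{n}\,\chi_{n+m}(2s,2\tau),&n+g\text{ even},\\[3pt]
2^{-m}\,\chi_{n+m+2}(2s,2\tau,2\omega,2\omega+\frac\pi2),&n+g\text{ odd}.
\end{cases}
\label{emain}
\end{multline}
This range is sharp: for all $n\geq1$ and $g\geq4$, $\M_w(\T_{n,g})$ is not divisible by $\cos(\tau_1+\tau_2)$.
\end{theo}

For even $n$, Di Francesco's number is therefore $2^n$ times the dimension of an irreducible representation of $Sp(3n)$; for instance $\M(\T_{4,0})=3328=2^4\cdot208$. The theorem also reveals a symmetry that is invisible in the region: apart from the explicit factors, the angles $s_i$ and $\tau_j$ play the same role.

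To state the $q$-analogue, let $[a]=\sin(a\eta)/\sin\eta$ be the symmetric $q$-integer for $q=\exp(2\sqrt{-1}\,\eta)$. For a finite set $J$ of integers, let $\Omega(J)$ be the product of $[j'-j][j'+j]$ over all $j<j'$ in $J$.

\begin{cor}
\label{cq}
Let $0\leq g\leq3$ and $r=n+m$. Suppose that, up to signs and order, the angles $s_i$ and $\tau_j$ are $\eta,2\eta,\dotsc,r\eta$, and that $\omega=0$ if $n+g$ is odd. Then the character in \eqref{emain} equals
\[
\frac{\Omega(J_r)\prod_{j\in J_r}[2j]}{\Omega(\{1,\dotsc,r\})\prod_{j=1}^r[2j]}\quad(n+g\text{ even}),
\qquad
\frac{\Omega(J'_r)}{\Omega(\{0,\dotsc,r\})}\quad(n+g\text{ odd}),
\]
where $J'_r$ consists of the $r+1$ smallest nonnegative integers not congruent to $2$ modulo $4$. In particular, $\M_w(\T_{n,g})$ is given by a product formula.
\end{cor}

In the example above, $208$ becomes $[4][12][13][14]/([2][3][7])$.

For arbitrary $g$ we reduce $\M_w(\T_{n,g})$ to an explicit $n\times n$ determinant (Theorem \ref{tdet}). When all angles vanish, one substitution turns it into a determinant of ballot numbers, and \eqref{eCHK} follows in a few lines. Formula \eqref{eCHK} is of course not new, but to our knowledge this is its first computer-free proof. We do not obtain a $q$-analogue of \eqref{eCHK} for $g\geq4$.

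Theorem \ref{tmain} parallels the results of Okada \cite{Oka}, Stroganov \cite{Str} and Razumov and Stroganov \cite{RS}, in which six-vertex partition functions at a cube root of unity become characters of double staircase shape. Recognizing a character from a missing residue class of Fourier modes is an idea from \cite{Str,RS}. A link between unweighted Aztec triangles and the six-vertex model with U-turn boundary was established in \cite{DF}. We use the lattice paths of \cite{DF,CHK} and count them with discrete exponential functions, as in \cite{Ken}. For weights of this type on the Aztec diamond and on related regions, see \cite{BdT,BBG}.

\section{The proofs}

Everything will be deduced from one formula, valid for all $g$. Put $x_i=2s_i$ and $y_j=2\tau_j$, and define
\[
z(x)=\sin x-\cos x,\qquad
h(x)=\left(\frac{V(x)+V(-2\omega)}{2}\right)^{\!\kappa}\,\prod_{j=1}^m(\cos y_j+\sin x).
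\]
For a trigonometric polynomial $F$, the quotient
\[
\Od F(x)=\frac{F(x)-F(-x)}{\sin x}
\]
is a polynomial in $\cos x$. For a list $x$ of angles write $\Delta(x)=\prod_{i<i'}(\cos x_i-\cos x_{i'})$. Then
\begin{equation}
\D=\frac{1}{\Delta(x)}\det\big(\Od(hz^j)(x_i)\big)_{0\leq i,j\leq n-1}
\label{eD}
\end{equation}
is a polynomial in the $\cos x_i$.

\begin{theo}
\label{tdet}
For all $n\geq1$ and $g\geq0$, and all angles satisfying {\rm(R1)--(R3)}, we have $\M_w(\T_{n,g})=\Pi\,\D$.
\end{theo}

We postpone the proof to Section 3. We also need the following form of a lemma of Krattenthaler \cite[Lemma 3]{Kra99}.

\begin{lem}
\label{lK}
For $0\leq j\leq n-1$ let $P_j(z)=\prod_{i=0}^{j-1}(a_i+z)\prod_{i=j}^{n-2}(b_i-z)$. Then\footnote{ $\langle z^k\rangle P$ is the coefficient of $z^k$ in $P$.}
\[
\det\big(\langle z^k\rangle P_j\big)_{0\leq k,j\leq n-1}=\prod_{0\leq i\leq j\leq n-2}(a_i+b_j).
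\]
\end{lem}

Indeed, $P_{n-1}$ is monic of degree $n-1$, and the polynomials $(P_j+P_{j+1})/(a_j+b_j)$, $0\leq j\leq n-2$, form the family of the same kind with parameters $a_0,\dotsc,a_{n-3}$ and $b_1,\dotsc,b_{n-2}$. The lemma follows by induction.

\medskip
{\it Proof of Theorem \ref{tmain}.} Write $c_r=\cos y_r$. As $\cos(\tau_r+\tau_{r'})\cos(\tau_r-\tau_{r'})=(c_r+c_{r'})/2$, for $\kappa=0$ we must show that
\begin{equation}
\D=2^{n+\lfloor g/3\rfloor}\,\chi_{n+m}(x,y)\prod_{r<r'}\frac{c_r+c_{r'}}{2}.
\label{eeven}
\end{equation}
Let $\ell=2n+g$, so that $\ell=n+2m=4m-g$. Consider the $\ell\times\ell$ matrix $W$ whose $j$-th column, $0\leq j\leq \ell-1$, lists the values of $z^j$ at $y_1,-y_1,\dotsc,y_m,-y_m$, followed by the values of $\Od(z^j)$ at $x_0,\dotsc,x_{n-1}$. We compute $\det W$ in two ways. The symbol $\doteq$ means equality up to a sign depending only on $n$ and $m$.

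The first computation rests on the identity
\begin{equation}
(z(x)-z(y))(z(x)-z(-y))=2(\cos y+\sin x)(\cos y-\cos x).
\label{ezz}
\end{equation}
By column operations, replace $z^{2m+j}$, for $0\leq j\leq n-1$, by
\[
z^j\prod_{r=1}^m(z-z(y_r))(z-z(-y_r))=2^m\,hz^j\prod_{r=1}^m(c_r-\cos x).
\]
The matrix becomes block triangular. The last product above is even in $x$, so it commutes with $\Od$, and the lower block has determinant $2^{mn}\Delta(x)\,\D\prod_{i,r}(c_r-\cos x_i)$. The upper block is the Vandermonde matrix of the numbers $z(\pm y_r)$. Since $z(y)-z(-y)=2\sin y$, identity \eqref{ezz} shows that its determinant is, up to sign,
\[
2^{m^2}\Delta(y)^2\,\Gamma\prod_r\sin y_r,\qquad\text{where }\Gamma=\prod_{r<r'}(c_r^2+c_{r'}^2-1).
\]
Writing $\Delta(x,y)$ for $\Delta$ of the concatenated list, we obtain
\begin{equation}
\det W\doteq2^{m^2+mn}\,\Delta(x,y)\,\Delta(y)\,\Gamma\,\D\prod_r\sin y_r.
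\label{eW1}
\end{equation}

For the second computation, note that $z=\sqrt2\cos(x-3\pi/4)$. Column operations therefore replace $z^j$ by $2^{1-j/2}\cos(jx-3j\pi/4)$ for $j\geq1$. Take these powers of $2$ out of the columns. Replace the rows for $y_r$ and $-y_r$ by their half-sum and half-difference, which produces a factor $\pm2^m$. The entries of column $j$ are now
\[
\cos\tfrac{3j\pi}{4}\cos jy_r,\qquad \sin\tfrac{3j\pi}{4}\sin jy_r,\qquad 2\sin\tfrac{3j\pi}{4}\,\frac{\sin jx_i}{\sin x_i}.
\]
When $4\mid j$, only the $m$ entries of the first kind survive. Because $\ell=4m-g$ with $0\leq g\leq3$, there are exactly $m$ such columns, and the other columns are indexed by $J_{n+m}$. So the matrix is again block triangular. We have $|\sin\frac{3j\pi}{4}|=2^{-1/2}$ for odd $j$ and $|\sin\frac{3j\pi}{4}|=1$ for $j\equiv2\pmod 4$, and
\[
\sum_{j=1}^{\ell-1}\Big(1-\frac j2\Big)-\frac12\Big\lfloor\frac\ell2\Big\rfloor=\ell-1-\Big\lfloor\frac{\ell^2}4\Big\rfloor.
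\]
Hence, with $X=(x,y)$,
\begin{equation}
\det W\doteq \frac{2^{m+n+\ell-1-\lfloor\ell^2/4\rfloor}}{\prod_i\sin x_i}\,
\det(\cos4jy_r)_{0\leq j<m}\ \det(\sin jX_i)_{j\in J_{n+m}}.
\label{eW2}
\end{equation}
From the leading coefficients of the Chebyshev polynomials, and from
\[
\cos4y_r-\cos4y_{r'}=8(c_r^2-c_{r'}^2)(c_r^2+c_{r'}^2-1),
\]
we get
\begin{align*}
\det(\cos4jy_r)&\doteq2^{\binom{m-1}2+3\binom m2}\,\Delta(y)\,\Gamma\prod_{r<r'}(c_r+c_{r'}),\\
\det(\sin jX_i)&\doteq2^{\binom{n+m}2}\,\Delta(x,y)\,\chi_{n+m}(x,y)\prod_i\sin x_i\prod_r\sin y_r.
\end{align*}
Comparing \eqref{eW1} with \eqref{eW2} gives \eqref{eeven} up to sign, with the exponent of $2$ equal to
\begin{multline*}
m+n+\ell-1-\Big\lfloor\frac{\ell^2}{4}\Big\rfloor+\binom{m-1}2+4\binom m2+\binom{n+m}2-m^2-mn\\
=2n+m(m-n-1)+\binom n2-\Big\lfloor\frac{n^2}4\Big\rfloor
=n+\Big\lfloor\frac{(g-1)^2}4\Big\rfloor.
\end{multline*}
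For $0\leq g\leq3$ this is $n+\lfloor g/3\rfloor$. To fix the sign, set all angles to $0$. Then $\D$ counts tilings by Theorem \ref{tdet}, and $\chi_{n+m}$ is a dimension, so the sign is $+$.

Now let $\kappa=1$. Let $\D'$ be the quantity \eqref{eD} for the pair $(n+1,g)$, with the same $x_i$ and $y_j$ as before and the two new angles
\[
y_{m+1}=y:=-2\omega,\qquad x_n:=\frac\pi2-y.
\]
Its function $h$ is $h'=(\cos y+\sin x)\prod_{r\leq m}(c_r+\sin x)$, which vanishes at $-x_n$. One checks that
\[
(\cos y+\sin x)(z(x)-z(x_n))=(\cos x_n-\cos x)(V(x)+V(y)),
\]
so that $h'\cdot(z-z(x_n))=2(\cos x_n-\cos x)\,h$. In the determinant for $\D'$, replace the column $z^{j+1}$ by $(z-z(x_n))z^j$ for $0\leq j\leq n-1$. The last row then has a single nonzero entry. It lies in the first column and equals $h'(x_n)/\sin x_n=2\prod_r(c_r+\cos y)$. Expanding along this row gives
\[
\D'=2^{n+1}\,\D\prod_{r=1}^m(c_r+\cos y).
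\]
As $(n+1)+g$ is even, \eqref{eeven} applies to $\D'$. Since $\chi$ is symmetric, and even in each variable, this yields the second case of \eqref{emain}.

Finally let $g\geq4$. Take $v_1=v_2=t$ and $v_3=v_4=\frac\pi2-t$, and let all other angles be $0$. This satisfies (R1)--(R3), and $\Pi=1$ and $\cos(\tau_1+\tau_2)=0$. The factors of $h$ belonging to $\tau_1$ and $\tau_2$ multiply to the even function $\sin^2x-\cos^22t$, which comes out of each row of \eqref{eD}. What is left is the determinant for $(n,g-4)$. Thus
\[
\M_w(\T_{n,g})=(-\cos^22t)^n\,\M(\T_{n,g-4}),
\]
which by \eqref{eCHK} is not identically zero.
$\hfill\square$

\medskip
The symmetry between the two kinds of angles can also fail for $g\geq4$. For example, $n=1$ and $g=5$ give $\D=2(c_1c_2+c_1c_3+c_2c_3+1-\cos^2x_0)$.

\medskip
{\it Proof of Corollary \ref{cq}.} For $x_i=2i\eta$, the entry $\sin jx_i$ is $\sin2j\eta$ times a polynomial of degree $i-1$ in $\cos2j\eta$, with coefficients independent of $j$. Both determinants in \eqref{echi} are therefore Vandermonde determinants. Since
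\[
\cos2j\eta-\cos2j'\eta=2\sin^2\!\eta\,[j'-j][j'+j],
\]
the first formula follows.

For the second, consider $\chi_{r+2}(x_0,\dotsc,x_r,\frac\pi2)$. In both determinants of \eqref{echi}, use column operations to replace $\sin jx$, for each $j\geq3$, by
\[
\sin jx-\sin(j-4)x=2\sin2x\cos(j-2)x.
\]
This is allowed because $\sin(j-4)x$ is zero or, up to sign, an earlier column. In the row $x=\frac\pi2$, only the entry with $j=1$ is now nonzero. Expanding along that row and cancelling the common factors, we find
\[
\chi_{r+2}(x_0,\dotsc,x_r,\tfrac\pi2)=\frac{\det(\cos jx_i)_{0\leq i\leq r,\ j\in J'_r}}{\det(\cos jx_i)_{0\leq i,j\leq r}}.
\]
For $x_i=2i\eta$, the entry $\cos jx_i$ is a polynomial of degree $i$ in $\cos2j\eta$, and we conclude as before.
$\hfill\square$

\medskip
{\it Proof of formula \eqref{eCHK}.} Set all angles to $0$ in Theorem \ref{tdet}. Then $\Pi=1$, and letting $x_i\to0$ in \eqref{eD} gives
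\[
\M(\T_{n,g})=\det\big(\langle\xi^i\rangle\,\Od(hz^j)\big)_{0\leq i,j\leq n-1},\qquad\xi=1-\cos x.
\]
With $x=2\theta$ we have $h=V(\theta)^{n+g}\cos^\kappa\theta$. Define
\[
\Cat=\frac{2}{1-z}=\frac1{\cos\theta\,(\cos\theta-\sin\theta)},\qquad
t=\frac{1-z^2}{4}=\frac{\sin4\theta}{4}.
\]
Then $\Cat=1+t\Cat^2$, so near $\theta=0$ the function $\Cat$ is the Catalan generating function in $t$. The point is that $t$ is an odd function of $\theta$, so it can replace $\theta$ when we take odd parts.

As $V(\theta)=\Cat\cos\theta\cos2\theta$, we have $hz^j=E\,\Cat^{n+g}(1-2/\Cat)^j$, where $E$ is even in $\theta$ and $E(0)=1$. For any power series $f(t)$,
\[
\Od(Ef)=E\cos2\theta\,\sum_{i\geq0}t^{2i}\,\langle t^{2i+1}\rangle f.
\]
Here $E\cos2\theta=1+O(\xi)$ and $t^2=\xi/2+O(\xi^2)$ as power series in $\xi$. Row operations, followed by column operations and a reversal of the columns, give
\begin{align*}
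\M(\T_{n,g})&=2^{-\binom n2}\det\big(\langle t^{2i+1}\rangle\,\Cat^{n+g}(1-2/\Cat)^j\big)\\
&=\det\big(\langle t^{2i+1}\rangle\,\Cat^{g+1+j}\big)_{0\leq i,j\leq n-1}.
\end{align*}
Determinants of this kind are classical (see \cite{Kra10}). By Lagrange inversion, $\langle t^p\rangle\Cat^a=a\,(2p+a-1)!/(p!\,(p+a)!)$. So, with $p=2i+1$, the $(i,j)$ entry is
\[
(g+1+j)\,\frac{(2p+g)!}{p!\,(p+g+n)!}\ \prod_{k=0}^{j-1}(2p+g+1+k)\prod_{k=j}^{n-2}(p+g+2+k).
\]
Apply Lemma \ref{lK} with $z=p$, $a_k=(g+1+k)/2$ and $b_k=-(g+2+k)$. The matrix formed by the last two products has determinant
\[
\prod_{0\leq i<j\leq n-1}(2j-2i)\prod_{0\leq i\leq j\leq n-2}(g+3+2j-i).
\]
The first of these factors is $2^{\binom n2}\prod_{i=0}^{n-1}i!$. The second, multiplied by $\prod_{j=0}^{n-1}(g+1+j)$, is $\prod_{i=0}^{n-1}(g+2i+1)!/(g+i)!$. This proves \eqref{eCHK}.
$\hfill\square$

\section{Proof of Theorem \ref{tdet}}

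Both sides are trigonometric polynomials in the free angles. We may therefore assume that all angles are small and that the $2n$ numbers $\pm s_i$ are distinct. We first write $\M_w(\T_{n,g})$ as a determinant of residues. Condition (R2) will then simplify its columns, and conditions (R1) and (R3) its rows.

\medskip
{\it Lattice paths.} Call a square black if $e$ is odd and white otherwise, and write $[a,b]$ for the black square $(2a+1,2b+\iota)$. Set
\[
\alpha_a=u_{2a+1},\qquad\beta_a=u_{2a+2},\qquad\gamma_b=v_{2b+\iota},\qquad\delta_b=v_{2b+\iota+1}.
\]
The dominoes joining $[a,b]$ to its upper, right, lower and left neighbors have the respective weights
\[
V(\beta_a+\delta_b),\qquad V(-\beta_a-\gamma_b),\qquad V(\alpha_a+\gamma_b),\qquad L_{a,b}:=V(-\alpha_a-\delta_b).
\]
Let $\mathcal R$ be the rectangle $0\leq a\leq2n-1$, $0\leq b\leq n+\rho-1$, and let $\mathcal B$ be the part of it where $b-a\leq\rho$. For $0\leq i,j\leq n-1$ put
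\[
S_j=[j,\rho+j],\qquad Q_i=[2i+1,-\iota].
\]
If $g$ is odd, $\mathcal B$ is the set of black squares of $\T_{n,g}$. If $g$ is even, it consists of these together with the $Q_i$. The $S_j$ are the black squares of the region whose left neighbor lies outside it. The $Q_i$ are the black squares outside the region whose left neighbor lies inside it.

Given a tiling, consider each domino of the first three kinds. Draw an arrow from its black square to the square just to the right of its white square. An arrow starting at $[a,b]$ ends at $[a+1,b]$, $[a+1,b-1]$ or $[a,b-1]$, respectively. One arrow leaves each $S_j$, and one enters each $Q_i$. Any other black square of the region either is paired with its left neighbor and meets no arrow, or has one arrow entering and one leaving. This gives the usual bijection between tilings and families of disjoint paths from the $S_j$ to the $Q_i$. The paths stay in $b\geq0$, except that for odd $g$ the last step goes to $b=-1$. By planarity, $S_j$ is joined to $Q_j$.

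Give a step out of $[a,b]$ the weight of its domino divided by $L_{a,b}$. By the Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV}, $\M_w(\T_{n,g})$ equals the determinant of the weighted path counts from $S_j$ to $Q_i$, times the product of $L_{a,b}$ over the black squares of the region.

\medskip
{\it Path counts as residues.} Define functions of $\theta$ by
\[
A_a=\sin(\theta-\alpha_a),\quad B_a=\cos(\theta-\beta_a),\quad C_b=V(\theta+\gamma_b),\quad D_b=V(-\theta-\delta_b),
\]
\[
G_{a,b}=\frac1{D_0}\prod_{i=0}^{a-1}\frac{A_i}{B_i}\,\prod_{j=1}^{b}\frac{C_j}{D_j}.
\]
For odd $g$, set also $G_{a,-1}=G_{a,0}D_0/C_0$. With $\phi=\theta+\pi/4$, and dropping the indices $a$ and $b$, we have
\begin{align*}
\frac{V(-\alpha-\delta)}{AD}&=\cot(\theta-\alpha)+\tan(\phi+\delta),&
\frac{V(\beta+\delta)}{BD}&=\tan(\phi+\delta)-\tan(\theta-\beta),\\
\frac{V(-\beta-\gamma)}{BC}&=\tan(\theta-\beta)+\cot(\phi+\gamma),&
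\frac{V(\alpha+\gamma)}{AC}&=\cot(\theta-\alpha)-\cot(\phi+\gamma).
\end{align*}
The first quantity is the sum of the other three. Multiplying this relation by $A_aD_bG_{a,b}$ gives, for $b\geq1-\iota$,
\begin{multline}
L_{a,b}G_{a,b}=V(\beta_a+\delta_b)G_{a+1,b}\\
+V(-\beta_a-\gamma_b)G_{a+1,b-1}+V(\alpha_a+\gamma_b)G_{a,b-1}.
\label{erec}
\end{multline}
For even $g$ and $b=0$, the difference of the first two quantities gives instead
\begin{equation}
L_{a,0}G_{a,0}=V(\beta_a+\delta_0)G_{a+1,0}+E_a,\qquad
E_a:=\cos(\alpha_a-\beta_a)\frac{\prod_{i<a}A_i}{\prod_{i\leq a}B_i}.
\label{erec0}
\end{equation}

For odd $p\leq 2n-1$ define the linear functional
\[
\Lambda_p(f)=\sum_{k=0}^p\Res_{\theta=\alpha_k}\frac{f\,N_p}{A_0\cdots A_p},\qquad
N_p=\begin{cases}\prod_{i<p}B_i,&g\text{ even},\\[3pt]
\cos(\alpha_p-\beta_{p-1})\,C_0\prod_{i<p-1}B_i,&g\text{ odd}.\end{cases}
\]
If $a>p$, then $\Lambda_p(G_{a,b})=0$, since all the poles cancel. We claim that $\Lambda_p(E_a)$ (for even $g$) and $\Lambda_p(G_{a,-1})$ (for odd $g$) equal $1$ if $a=p$, and $0$ otherwise. For $a>p$ there are no poles. For $a=p$ there is one pole, with residue $1$. For $a<p$, the function whose residues are summed is a constant times a product of $p-a-1$ factors $B_i$, divided by $A_a\cdots A_p$. It has period $\pi$ and tends to $0$ as $\operatorname{Im}\theta\to\pm\infty$, so its residues add up to $0$. This proves the claim.

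Apply $\Lambda_p$ to \eqref{erec} and \eqref{erec0}. The result is the first-step recurrence for the paths ending at $[p,-\iota]$, together with its boundary values. Hence the weighted count of paths from $[a,b]$ to $[p,-\iota]$ is $L_{p,0}\Lambda_p(G_{a,b})$ for even $g$, and $\Lambda_p(G_{a,b})$ for odd $g$. In both cases,
\begin{equation}
\M_w(\T_{n,g})=\det\big(\Lambda_{2i+1}(G_{j,\rho+j})\big)_{0\leq i,j\leq n-1}\ \prod_{[a,b]\in\mathcal B}L_{a,b}.
\label{eLGV}
\end{equation}

\medskip
{\it The columns.} From now on $x=2\theta$, and $z$ and $h$ are the functions of Section 2. By (R2), $\gamma_{\rho+1+i}=\alpha_i$ and $\delta_{\rho+1+i}=\beta_i$ for $0\leq i\leq n-2$. Therefore
\[
2A_iC_{\rho+1+i}=a_i+z,\qquad 2B_iD_{\rho+1+i}=b_i-z,
\]
where $a_i=V(-2\alpha_i)$ and $b_i=V(-2\beta_i)$. In the notation of Lemma \ref{lK}, this gives
\[
G_{j,\rho+j}=2^{-(n-1)}HP_j(z),\qquad
H:=\frac{\prod_{b=1}^\rho C_b}{\prod_{b=0}^{n+\rho-1}D_b\,\prod_{i=0}^{n-2}B_i}.
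\]
Moreover $a_i+b_j=2\cos(\alpha_i-\beta_j)L_{i,\rho+1+j}$, and the squares $[i,\rho+1+j]$ with $0\leq i\leq j\leq n-2$ are exactly those of $\mathcal R\setminus\mathcal B$. So Lemma \ref{lK} turns \eqref{eLGV} into
\begin{equation}
\M_w(\T_{n,g})=2^{-\binom n2}\det\big(\Lambda_{2i+1}(Hz^j)\big)\prod_{0\leq i\leq j\leq n-2}\cos(\alpha_i-\beta_j)\prod_{[a,b]\in\mathcal R}L_{a,b}.
\label{ecol}
\end{equation}

\medskip
{\it The rows.} We first note that
\begin{equation}
h=\cos^\kappa(\theta+\omega)\prod_{b=1-\iota}^{\rho}V(\theta+\gamma_b)\prod_{b=0}^{n+\rho-1}V(\theta-\delta_b).
\label{eh}
\end{equation}
Indeed, by (R3), $\gamma_b=\delta_{b-1+\iota}$ for $1-\iota\leq b\leq\rho$. By (R2), the remaining $\delta_b$ are $u_{2\iota},u_{2\iota+2},\dotsc,u_{2n-2}$. By (R1), these split into consecutive pairs of opposite angles, with $\omega$ left over if $\kappa=1$. Now \eqref{eh} follows from
\begin{align*}
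V(\theta+\tau)V(\theta-\tau)&=\cos2\tau+\sin x,\\
2\cos(\theta+\omega)V(\theta-\omega)&=V(x)+V(-2\omega).
\end{align*}

Since $V(\theta-\delta_b)=D_b(-\theta)$, equation \eqref{eh} yields $HN_{2i+1}=h\,\Phi_i/\Psi$, where
\[
\Psi=\prod_{b=0}^{n+\rho-1}D_b(\theta)D_b(-\theta),\qquad
\Phi_i=\frac{\cos^\iota(\alpha_{2i+1}-\beta_{2i})\prod_{k=0}^{2i-\iota}B_k}{\cos^\kappa(\theta+\omega)\prod_{k=0}^{n-2}B_k}.
\]
Clearly $\Psi$ is even, and so is $\Phi_i$. To see the latter, note that by (R1) the products $B_1B_2,B_3B_4,\dotsc$ are even functions when $g$ is even, and $B_0B_1,B_2B_3,\dotsc$ are even functions when $g$ is odd. If $\kappa=1$ and $n\geq2$, the unpaired factor $B_{n-2}=\cos(\theta-\omega)$ combines with $\cos(\theta+\omega)$. If $\kappa=1$ and $n=1$, then $g$ is even and $\cos(\theta+\omega)=B_0$. So in all cases the numerator and the denominator of $\Phi_i$ are each $B_0^{1-\iota}$ times an even function.

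By (R1) again, $\alpha_{2k}=s_k=-\alpha_{2k+1}$, so $A_{2k}A_{2k+1}=(\cos x_k-\cos x)/2$. For any $f$ regular at $\pm s_k$, the residues of $f/(A_{2k}A_{2k+1})$ at these two points add up to $(f(s_k)-f(-s_k))/\sin x_k$. It follows that
\[
\Lambda_{2i+1}(Hz^j)=\sum_{k=0}^i\lambda_{i,k}\,\Od(hz^j)(x_k),
\]
with coefficients $\lambda_{i,k}$ that do not depend on $j$, and with
\[
\lambda_{i,i}=\frac{2^i\,\Phi_i(\alpha_{2i+1})}{\Psi(s_i)\prod_{k<i}(\cos x_k-\cos x_i)}.
\]
As $\Psi(s_i)=\prod_bL_{2i,b}L_{2i+1,b}$, substituting this into \eqref{ecol} cancels all the factors $L_{a,b}$ and all the powers of $2$. We are left with
\begin{equation}
\M_w(\T_{n,g})=\D\prod_{0\leq i\leq j\leq n-2}\cos(\alpha_i-\beta_j)\,\prod_{i=0}^{n-1}\Phi_i(\alpha_{2i+1}).
\label{elast}
\end{equation}

It remains to identify the coefficient of $\D$ with $\Pi$. For both parities of $g$ and for $a=2i+1$,
\[
\Phi_i(\alpha_a)=\frac{\prod_{j<a}\cos(\alpha_a-\beta_j)}{\cos^\kappa(s_i-\omega)\prod_{j\leq n-2}\cos(\alpha_a-\beta_j)}.
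\]
So the coefficient of $\D$ in \eqref{elast} equals
\[
\prod_{\substack{a\text{ even}\\0\leq a\leq j\leq n-2}}\cos(\alpha_a-\beta_j)
\prod_{\substack{a\text{ odd}\\ n-1\leq j<a<2n}}\cos(\alpha_a-\beta_j)
\Bigg/\prod_{i=0}^{n-1}\cos^\kappa(s_i-\omega).
\]
For $\kappa=0$ this is \eqref{ePi}. For $\kappa=1$ we have $\beta_{n-1}=-\omega$ by (R1), and $\beta_{n-2}=\omega$ if $n\geq2$. The factor $\cos(s_i-\omega)$ then cancels the term $(a,j)=(2i,n-2)$ of the first product if $2i\leq n-2$, and the term $(a,j)=(2i+1,n-1)$ of the second product otherwise. This removes all terms with $j=n-2$ or $j=n-1$, and again leaves \eqref{ePi}.
$\hfill\square$

\end{document}
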